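\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ts}{\mathcal T^*}
\newcommand{\PP}{\mathfrak P}
\newcommand{\MM}{\mathsf M}
\newcommand{\Vb}{\overline V}
\newcommand{\Vt}{\widetilde V}

\begin{document}

\title[Lifespan and blowup for the rotating primitive equations]{On long-time existence and blowup at every rate of rotation for the $3D$ primitive equations with vertical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lifespan of horizontally analytic solutions to the rotating primitive equations with only vertical viscosity $\nu$ and stress-free boundary conditions. Firstly, if the baroclinic mode has size $\eps$ in $L^2$, the lifespan is at least of order $\log\log(1/\eps)$ for every rate of rotation $\Omega$. For the well-prepared data of Lin, Liu and Titi, this replaces four iterated logarithms by two and removes the need for rotation. Secondly, we show that their smallness assumption cannot be dropped. For every $\Omega$ we construct analytic data, arbitrarily close to one fixed shear flow, whose solution has a gradient blowup at a time independent of $\Omega$. Finally, for data that are small compared with $\nu$ and have no barotropic mode, the lifespan is at least of order $|\Omega|\log|\Omega|$. Thus, on balls of purely baroclinic data, the threshold for prolongation by fast rotation is an amplitude of order $\nu$.
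\end{abstract}

\maketitle

\section{Introduction}

We consider the $3D$ primitive equations (PEs) with vertical viscosity $\nu>0$ and rate of rotation $\Omega\in\mathbb R$,
\begin{equation}\label{PE}
\begin{gathered}
\partial_tV+V\cdot\nabla V+w\partial_zV-\nu\partial_{zz}V+\Omega V^\perp+\nabla p=0,\\
\partial_zp=0,\qquad \nabla\cdot V+\partial_zw=0,
\end{gathered}
\end{equation}
for $\bx=(x,y)\in\mathbb T^2=(\mathbb R/\mathbb Z)^2$ and $z\in(0,1)$, with
\begin{equation}\label{BC}
V|_{t=0}=V_0,\qquad (\partial_zV,w)|_{z=0,1}=0.
\end{equation}
Here $V=(V_1,V_2)$ is the horizontal velocity, $V^\perp=JV=(-V_2,V_1)$, and $\nabla=(\partial_x,\partial_y)$. The barotropic and baroclinic modes are $\Vb=\int_0^1V\,dz$ and $\Vt=V-\Vb$.

With full viscosity, the PEs are globally well-posed \cite{CT}. Without horizontal viscosity, they are ill-posed in Sobolev spaces \cite{R}; see \cite{HN,ILT} for nonlinear ill-posedness in the inviscid case. Inviscid solutions can blow up, with or without rotation \cite{CINT,W,ILT}, and these singularities are described in \cite{CIL,CIQ}. For $\nu>0$ and no-slip boundary conditions, there is a local theory for convex Gevrey data \cite{GMV} and a global theory for small analytic data \cite{PZZ}. We are not aware of an earlier blowup result for \eqref{PE}--\eqref{BC}.

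For the Euler equations, fast rotation prolongs the lifespan of arbitrary smooth data \cite{BMN}. The corresponding question for the PEs was studied by Ghoul, Ibrahim, Lin and Titi \cite{GILT} for $\nu=0$, and by Lin, Liu and Titi \cite{LLT} for $\nu>0$. The main result of the latter, \cite[Theorem 5.1]{LLT}, concerns data that are bounded in a horizontally analytic norm and \emph{well-prepared}, meaning that a Sobolev norm of $\Vt_0$ is $O(|\Omega_0|^{-1/2})$. It states that the lifespan $\Ts$ satisfies
\begin{equation}\label{old}
\Ts\gtrsim\log\log\log\log|\Omega_0|\qquad\text{for }|\Omega|\ge|\Omega_0|.
\end{equation}
It is natural to ask for a better rate, and above all whether the data need to be well-prepared.

Our results can be summarized as follows. Below, $\tau_0$ is the initial radius of analyticity.
\begin{enumerate}[label=R\arabic*]
\item Long-time existence (Theorem \ref{thm-long} and Corollary \ref{cor-long}): If $V_0$ is bounded in an analytic norm and $\|\Vt_0\|_{L^2}=O(\eps)$, then $\Ts\gtrsim\log\log(1/\eps)$ for every $\Omega\in\mathbb R$. In particular, \eqref{old} improves to
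\[
\Ts\gtrsim\log\log|\Omega_0|\qquad\text{for all }\Omega\in\mathbb R.
\]
If the $2D$ Euler flow issued from $\Vb_0$ has a bounded gradient, then $\Ts\gtrsim\log(1/\eps)$. Up to these times, $V$ stays close to that flow.
\item Sharpness (Proposition \ref{prop-sharp}): For a steady cellular flow and all large $|\Omega|$, the closeness in R1 fails by a time of order $\log(1/\eps)$.
\item Blowup at every rate of rotation (Theorem \ref{thm-blow}): There is a shear flow $U_0(z)$ with the following property. If $a\gtrsim\nu\tau_0$, then for every $\Omega$ there are analytic data arbitrarily close to $aU_0$ for which $\|\nabla V(t)\|_{L^2}\to\infty$ as $t\uparrow20\tau_0/a$. Hence, without a smallness assumption, no lower bound on $\Ts$ in terms of the size of the data can tend to infinity with $|\Omega|$.
\item Small data (Theorem \ref{thm-small}): If $\Vt_0$ is small compared with $\nu$ and $\Vb_0=O(|\Omega|^{-1})$, in an analytic norm, then $\Ts\gtrsim|\Omega|\log|\Omega|$. The previous bound was $|\Omega|^{1/2}$ \cite[Theorem 5.2]{LLT}.
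\end{enumerate}

The proofs relate to earlier work as follows.
\begin{itemize}
\item For $\nu=0$, it is shown in \cite{GILT} that the lifespan tends to infinity with the inverse size of the baroclinic mode, independently of $\Omega$. We use analytic energy estimates as in \cite{LO,LLT}. The rate in R1 comes from comparing $V$ with a band-limited Euler flow, in a norm whose growth depends only on the Lipschitz norm of that flow. The radius of analyticity of Euler flows is known to depend on the same quantity \cite{KV}.
\item In R3 we prescribe the unstable modes at the final time. This idea comes from the work of Duchon and Robert \cite{DR} and of Caflisch and Orellana \cite{CO} on vortex sheets; see also \cite{AO}. The instability is the hydrostatic one of \cite{R}. The new difficulty is that the Coriolis force turns the shear flow arbitrarily fast. We overcome it with a profile that is equally unstable in every horizontal direction, an analogue of the ring distributions of plasma physics \cite{DGH}.
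\item R4 combines R1 with the integration by parts in time used in \cite{GILT,LLT}.
\end{itemize}

Two questions remain open. The data in R3 depend on $\Omega$, so we do not decide whether $\Ts\to\infty$ for each fixed datum. Also, R2 concerns closeness to the Euler flow and not blowup, so we do not prove that the lifespans in R1 are optimal.

Section \ref{sec-pre} fixes the notation. Section \ref{sec-long} proves R1 and R2, section \ref{sec-blow} proves R3, and section \ref{sec-small} proves R4. The estimates of the nonlinear terms are in the appendix.

\section{Preliminaries}\label{sec-pre}

\subsection{Functional settings}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and inner product, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The horizontal Fourier coefficients of $f$ are $\hat f_k(z)$, $k\in2\pi\mathbb Z^2$. Let $A=\sqrt{-\partial_{xx}-\partial_{yy}}$, and let $S_n$ be the projection onto the frequencies $|k|\le n$. As in \cite{LLT}, $\mathcal S_{r,s,\tau}$ is the space with norm
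\[
\|f\|_{r,s,\tau}=\sum_{m\le s}\big(\|A^re^{\tau A}\partial_z^mf\|^2+\|\partial_z^mf\|^2\big)^{1/2}.
\]

\subsection{Projections and reformulation of the problem}
Let $\PP$ be the orthogonal projection onto the fields with $\nabla\cdot\overline f=0$. It commutes with horizontal Fourier multipliers. Set
\[
w(f)=-\int_0^z\nabla\cdot f\,dz',\qquad B(f,g)=f\cdot\nabla g+w(f)\partial_zg.
\]
Then \eqref{PE} reads $\partial_tV+\PP(B(V,V)+\Omega V^\perp)=\nu\partial_{zz}V$. We will often use
\begin{equation}\label{vert}
\|\hat f_k\|_{L^\infty_z}\le\|\hat f_k\|+\|\partial_z\hat f_k\|,\qquad \|\widehat{w(f)}_k\|_{L^\infty_z}\le|k|\,\|\hat f_k\|.
\end{equation}
All data are real and satisfy $\PP V_0=V_0$ and, as in \cite{LLT}, $\int V_0\,d\bx\,dz=0$. These properties persist in time, and they imply $\PP\Vb^\perp=0$. For $a>0$, the field $aV(\bx,z,at)$ solves \eqref{PE} with parameters $(a\nu,a\Omega)$.

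Fix $r>2$. A \emph{solution on $[0,T]$} is a weak solution of \eqref{PE}--\eqref{BC} with
\begin{equation}\label{class}
V\in L^\infty(0,T;\mathcal S_{r,0,\tau})\cap L^2(0,T;\mathcal S_{r,1,\tau})\quad\text{for some }\tau>0.
\end{equation}
Since $\tau$ may be decreased, this class does not depend on $r$. By \cite[Theorem 3.2]{LLT}, every $V_0\in\mathcal S_{r,0,\tau_0}$ has a solution for a time depending only on $\nu,r,\tau_0$ and $\|V_0\|_{r,0,\tau_0}$. Solutions are unique, because the proof in \cite[Section 3.2]{LLT} needs only \eqref{class}. The \emph{lifespan} $\Ts$ is the supremum of the times $T$ for which a solution on $[0,T]$ exists.

The \emph{a priori} estimates below are carried out on the approximations
\begin{equation}\label{gal}
\partial_tV+S_n\PP\big(B(V,V)+\Omega V^\perp\big)=\nu\partial_{zz}V,\qquad V(0)=S_nV_0.
\end{equation}
This is a finite system of semilinear heat equations in $z$, and it is globally solvable because $\la B(V,V),V\ra=0$. All horizontal weights are finite on its solutions. In particular, the differential equations by which we define $\tau(t)$ are locally Lipschitz in $\tau$, with a constant that is integrable in time. If the approximations are bounded in \eqref{class} uniformly in $n$, the Aubin--Lions lemma gives a solution on $[0,T]$ with the same bounds, and then $\Ts>T$.

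\subsection{The $2D$ Euler equations}
Let $E$ solve the $2D$ Euler equations with $E(0)=\Vb_0$, and put
\[
\Lambda(t)=\int_0^t\|\nabla E(t')\|_{L^\infty}\,dt'.
\]
The energy and the maximum of the vorticity are conserved. For any $\varpi\ge\|\operatorname{curl}\Vb_0\|_{L^\infty}$, one has the classical bounds \cite[Chapter 3]{MB}
\begin{equation}\label{euler}
\|E(t)\|_{H^4}\le\|\Vb_0\|_{H^4}e^{C\Lambda(t)},\qquad \|\nabla E\|_{L^\infty}\le C\varpi\log\big(e+\|E\|_{H^4}/\varpi\big).
\end{equation}
If $\|e^{\tau_0A}\Vb_0\|\le M$, we may take $\varpi=C_{\tau_0}M\ge\|\Vb_0\|_{H^4}$. Then $\dot\Lambda\le C_{\tau_0}M(1+\Lambda)$, and so
\begin{equation}\label{Lambda}
1+\Lambda(t)\le e^{C_{\tau_0}Mt}.
\end{equation}

\section{Long-time existence for well-prepared data}\label{sec-long}

In this section, constants without a subscript are absolute.

\begin{theorem}\label{thm-long}
There is $\kappa\ge1$, and for each $\tau_0>0$ there is $c_{\tau_0}>0$, such that the following holds. Let $\Omega\in\mathbb R$ and $\nu,M,T,\eps>0$. Assume that
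\begin{equation}\label{data}
\|e^{\tau_0A}V_0\|\le M,\qquad\|\Vt_0\|\le\eps M,
\end{equation}
and
\begin{equation}\label{cond}
\eps\le c_{\tau_0}D^{-\kappa},\qquad\text{where }D=(1+MT+M/\nu)\,e^{\Lambda(T)}.
\end{equation}
Then $\Ts>T$, and on $[0,T]$ one has
\begin{equation}\label{concl}
\|e^{\eps^{1/3}A}V\|\le3M,\qquad\|\nabla(V-E)\|_{L^\infty_{\bx}L^2_z}\le\eps^{1/12}M.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor-long}
Assume \eqref{data} with $\eps\le c'_{\tau_0}(1+M/\nu)^{-2\kappa}$, where $c'_{\tau_0}>0$ is small enough. For every $\Omega\in\mathbb R$, one has $\Ts>T$ and \eqref{concl} with
\[
T=\frac{c'_{\tau_0}}{M}\log\log\frac1\eps.
\]
If $\Lambda(t)\le\lambda t$ for all $t\ge0$, one may take $T=\frac{1}{2\kappa(M+\lambda)}\log\frac1\eps$.
\end{corollary}

\begin{proof}
We have $D\le(1+M/\nu)e^{MT+\Lambda(T)}$ and $\eps^{1/2}\le c_{\tau_0}(1+M/\nu)^{-\kappa}$. So \eqref{cond} holds whenever $2\kappa(MT+\Lambda(T))\le\log(1/\eps)$. This gives the second claim, and by \eqref{Lambda} also the first.
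\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 5.1]{LLT} imply \eqref{data} with $\eps=O(|\Omega_0|^{-1/2})$. No vertical derivative of the data is needed here. Improving the double logarithm by means of Theorem \ref{thm-long} would require improving \eqref{Lambda}. That would exclude double exponential growth for the Euler equations on the torus, which is an open problem; see \cite{KS,CZ}.
\end{remark}

\subsection{The perturbation system}
Set $N=\eps^{-1/6}$. We write $\mathcal C$ for any quantity bounded by $C_{\tau_0}D^C$. Only finitely many such quantities occur. By taking $\kappa$ large and $c_{\tau_0}$ small in \eqref{cond}, we may therefore assume that
\[
\mathcal C\le N^{1/2},\qquad N\ge4+4/\tau_0.
\]
By \eqref{euler}, $\|E\|_{H^4}\le\mathcal CM$ on $[0,T]$.

Let $W=S_NE$. Its defect in the Euler equations is
\[
R=\partial_tW+\PP(W\cdot\nabla W)=\PP(W\cdot\nabla W-E\cdot\nabla E)+(I-S_N)\PP(E\cdot\nabla E).
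\]
The frequencies of $R$ satisfy $|k|\le2N$, and
\begin{equation}\label{R}
\|R\|\le CN^{-3}\|E\|_{H^4}^2\le\mathcal CM^2N^{-3}.
\end{equation}
Let $V$ solve \eqref{gal} with $n\ge2N$. Then $u=V-W$ satisfies
\begin{equation}\label{pert}
\partial_tu+S_n\PP\big(W\cdot\nabla u+u\cdot\nabla W+B(u,u)+\Omega u^\perp\big)=\nu\partial_{zz}u-R.
\end{equation}

We measure $u$ on the horizontal scale $\tau$. Let $m(\xi)=\la\xi\ra^2e^{\la\xi\ra}$, let $\MM$ be the multiplier with symbol $m(\tau k)$, and set
\begin{equation}\label{YZG}
Y=\|\MM u\|,\qquad Z=\|\MM\partial_zu\|,\qquad G=\|\la\tau A\ra^{1/2}\MM u\|.
\end{equation}

\subsection{Proof of Theorem \ref{thm-long}}
Write $\tau=N^{-1}e^{-\theta(t)}$, where $\theta$ is increasing and $\theta(0)=0$. Since $\sum_k|k|^2|\hat E_k|\le C\|E\|_{H^4}$, we have
\[
\|\nabla W\|_{L^\infty}+\tau\sum_k|k|^2|\hat W_k|\le Cb,\qquad b:=\|\nabla E\|_{L^\infty}+N^{-1}\|E\|_{H^4}.
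\]
Pair \eqref{pert} with $\MM^2u$. The Coriolis term vanishes. Using $\xi\cdot\nabla m\ge(\la\xi\ra-1)m$ and Lemma \ref{lem-A1}, we obtain
\[
\frac12\frac d{dt}Y^2+\nu Z^2\le-\dot\theta(G^2-Y^2)+C_1\big(b+\tau^{-2}(Y+Z)\big)G^2+\|\MM R\|\,Y.
\]
Define $\theta$ by
\begin{equation}\label{theta}
\dot\theta=C_1\big(b+\tau^{-2}(Y+Z)\big).
\end{equation}
The right-hand side of the energy inequality becomes $\dot\theta Y^2+\|\MM R\|Y$. Multiplying by $e^{-2\theta}$ and integrating gives
\begin{equation}\label{energy}
e^{-\theta}Y\le\eta,\qquad\nu\int_0^te^{-2\theta}Z^2\,dt'\le\eta^2,\qquad\eta:=Y(0)+C\int_0^T\|R\|\,dt'.
\end{equation}
Here we used that $m(\tau k)\le C$ for $|k|\le2N$.

Since $N\ge4/\tau_0$, we have $m(k/N)\le Ce^{\tau_0|k|/2}$. Interpolation between the two bounds in \eqref{data} yields
\[
Y(0)\le C\|e^{\tau_0A/2}\Vt_0\|+C\|e^{\tau_0A/2}(I-S_N)\Vb_0\|\le CM\big(\eps^{1/2}+e^{-\tau_0N/2}\big).
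\]
Together with \eqref{R}, this gives $\eta\le\mathcal CMN^{-3}$.

Set $\Theta=C_1(\Lambda(T)+1)+1$, so that $e^{3\Theta}\le\mathcal C$. We have $\int_0^Tb\le\Lambda(T)+\mathcal C/N\le\Lambda(T)+1$, and $M(T+\sqrt{T/\nu})\le2D$. As long as $\theta\le\Theta$, \eqref{theta} and \eqref{energy} imply
\[
\theta\le\Theta-1+C_1N^2e^{3\Theta}\eta\big(T+\sqrt{T/\nu}\big)\le\Theta-1+\mathcal C/N<\Theta.
\]
By continuity, $\theta<\Theta$ on $[0,T]$. Therefore $\tau\ge N^{-2}=\eps^{1/3}$ and $Y\le\mathcal CMN^{-3}\le M/4$, uniformly in $n$. With the bound on $Z$ in \eqref{energy}, this proves $\Ts>T$.

The first inequality in \eqref{concl} follows from $\|e^{\tau A}W\|\le e\|E\|\le eM$. For the second, the Cauchy--Schwarz inequality gives
\[
\|\nabla(V-E)\|_{L^\infty_{\bx}L^2_z}\le\sum_k|k|\|\hat u_k\|+\sum_{|k|>N}|k||\hat E_k|\le C\tau^{-2}Y+\frac CN\|E\|_{H^4}\le\frac{\mathcal CM}{N}.
\]
The last quantity is at most $MN^{-1/2}=\eps^{1/12}M$. \qed

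\subsection{Sharpness of the logarithmic time scale}
For a steady Euler flow, Corollary \ref{cor-long} gives \eqref{concl} up to a time of order $\log(1/\eps)$. No rate of rotation improves this order.

\begin{proposition}\label{prop-sharp}
There is $c_0\in(0,1/2)$ such that the following holds. Let $\lambda\ge3\pi^2\nu$, $|\Omega|\ge2\lambda$ and $0<\delta<\nu$. Take the steady Euler flow
\[
E=\tfrac{\lambda}{2\pi}(-\sin2\pi x\cos2\pi y,\ \cos2\pi x\sin2\pi y),
\]
and $V_0=E+\delta(\sin2\pi x\cos\pi z,0)$. If $T<\Ts$ and $\|\nabla(V-E)\|_{L^\infty_{\bx}L^2_z}\le c_0\nu$ on $[0,T]$, then $T\le\frac3\lambda\log\frac\nu\delta$.
\end{proposition}

\begin{proof}
By uniqueness, $V$ is odd in $\bx$. The matrix $\Gamma_{ij}(z,t)=\partial_jV_i(0,z,t)$ therefore satisfies
\[
\partial_t\Gamma+\Gamma^2-\Big(\int_0^z\operatorname{tr}\Gamma\,dz'\Big)\partial_z\Gamma+\Omega J\Gamma+\nabla^2p=\nu\partial_{zz}\Gamma.
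\]
Let $S=\nabla E(0)=\operatorname{diag}(-\lambda,\lambda)$. We subtract the vertical mean, and use $\|\Gamma-S\|\le c_0\nu$ and $\|\widetilde\Gamma\|_{L^\infty}\le\|\partial_z\widetilde\Gamma\|$. This gives
\[
\partial_t\widetilde\Gamma+(S+\Omega J)\widetilde\Gamma+\widetilde\Gamma S-\nu\partial_{zz}\widetilde\Gamma=\mathcal R,\qquad\|\mathcal R\|\le Cc_0\nu\|\partial_z\widetilde\Gamma\|.
\]
The matrix $S+\Omega J$ is skew for the quadratic form $X_1^2+X_2^2+2(\lambda/\Omega)X_1X_2$, which lies between $\frac12|X|^2$ and $\frac32|X|^2$. Measure the columns with this form, and call the resulting $L^2_z$ norm $\|\cdot\|_*$.

Write $\widetilde\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ is the $\cos\pi z$ component of the first column. Put $\mu=\lambda-2\pi^2\nu\ge\lambda/3$. The first column of $\Gamma''$ contains only the modes $\cos j\pi z$ with $j\ge2$, and the second column is damped by $\widetilde\Gamma S$. Hence
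\begin{align*}
\tfrac12\tfrac d{dt}\|\Gamma'\|_*^2&=(\mu+\pi^2\nu)\|\Gamma'\|_*^2+\la\mathcal R,\Gamma'\ra_*,\\
\tfrac12\tfrac d{dt}\|\Gamma''\|_*^2&\le\mu\|\Gamma''\|_*^2-\tfrac\nu2\|\partial_z\Gamma''\|_*^2+\la\mathcal R,\Gamma''\ra_*.
\end{align*}
The terms with $\mathcal R$ are at most $Cc_0\nu(\|\Gamma'\|_*^2+\|\partial_z\Gamma''\|_*^2)$. For small $c_0$, the function $q=\|\Gamma'\|_*^2-\|\Gamma''\|_*^2$ thus satisfies $\dot q\ge2\mu q$. Since $q(0)\ge\delta^2$ and $q\le\nu^2$, the claim follows.
\end{proof}

\section{Blowup at every rate of rotation}\label{sec-blow}

\begin{theorem}\label{thm-blow}
There are an absolute constant $C_*$ and a real-analytic function $U_0:[0,1]\to\mathbb R^2$, with $|U_0|\le1$, $\int_0^1U_0\,dz=0$ and $U_0'(0)=U_0'(1)=0$, such that the following holds. Let $\nu,\tau_0>0$ and $a\ge C_*\nu\tau_0$. For every $\Omega\in\mathbb R$, $r\ge0$, $s\in\mathbb N$ and $\delta>0$, there is a real-analytic datum $V_0$, independent of $y$, with
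\[
\Vb_0=0,\qquad\|V_0-aU_0\|_{r,s,\tau_0}\le\delta,\qquad\Ts=\frac{20\tau_0}{a}.
\]
The solution is bounded in $L^\infty$ on $[0,\Ts)$, and $\|\partial_xV_1(t)\|\to\infty$ as $t\uparrow\Ts$.
\end{theorem}

\begin{remark}
For large $M$, depending only on $\nu$ and $\tau_0$, these data satisfy every hypothesis of \cite[Theorem 5.1]{LLT} except well-preparedness. So that theorem is false without this hypothesis. When $\Omega=0$, the field $(V_1,0)$ is also a solution. Hence the condition $\|V_0\|_{r,0,\tau_0}<\nu\tau_0/C_r$ for global existence in $2D$ \cite[Theorem 6.1]{LLT} is optimal up to the constant.
\end{remark}

By scaling we may take $a=1$. Throughout this section,
\[
\gamma=\tfrac1{10},\qquad T=20\tau_0,\qquad\rho(t)=\gamma(T-t).
\]

\subsection{A shear flow that is unstable in every direction}
Define
\[
U_*(z)=\begin{cases}(\cos4\pi z,\sin4\pi z),&0<z<1/2,\\(0,0),&1/2<z<1.\end{cases}
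\]
Let $U^\sigma=e^{\sigma\partial_{zz}}U_*$ be its Neumann heat flow. Then $U^\sigma$ has mean zero, $|U^\sigma|\le1$, and $U^\sigma$ is analytic for $\sigma>0$. For $\alpha=(\theta,\sigma)$ and $\zeta\notin\mathbb R$, set
\[
U_\alpha=U^\sigma\cdot(\cos\theta,\sin\theta),\qquad F_\alpha(\zeta)=\int_0^1\frac{dz}{(U_\alpha-\zeta)^2}.
\]

\begin{lemma}\label{lem-zero}
There is $\sigma_0>0$ such that, for all $\theta$ and all $\sigma\le2\sigma_0$, the function $F_\alpha$ has no zero with $\operatorname{Im}\zeta=\gamma$ and exactly two zeros with $\operatorname{Im}\zeta>\gamma$.
\end{lemma}

\begin{proof}
Let $h=(1-\zeta^{-2})^{-1/2}$ with $\operatorname{Re}h>0$. Differentiating the identity $\frac1{2\pi}\int_0^{2\pi}(\zeta-\cos\varphi)^{-1}d\varphi=h/\zeta$ shows that
\[
F_{(\theta,0)}(\zeta)=\frac{1+h^3}{2\zeta^2}\qquad\text{for every }\theta.
\]
This vanishes exactly when $h=e^{\pm i\pi/3}$, that is, when $\zeta^{-2}=\sqrt3e^{\pm i\pi/6}$. The zeros in the upper half-plane are $3^{-1/4}e^{i\pi/12}$ and $3^{-1/4}e^{11i\pi/12}$. Both are simple, and their imaginary part is $0.196\ldots>\gamma$.

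For $|\zeta|\ge2$ and any $\alpha$, we have $\operatorname{Re}(\zeta^2F_\alpha)>0$, so there are no zeros there. For $\operatorname{Im}\zeta\ge\gamma$,
\[
|F_{(\theta,\sigma)}-F_{(\theta,0)}|\le2\gamma^{-3}\|U^\sigma-U_*\|_{L^1}\to0\qquad\text{as }\sigma\to0.
\]
Rouch\'e's theorem on $\{|\zeta|<2,\ \operatorname{Im}\zeta>\gamma\}$ finishes the proof.
\end{proof}

We take $U_0=U^{\sigma_0}$ and $C_*=20/\sigma_0$, so that $\nu T\le\sigma_0$. The solution of \eqref{PE} issued from $U_0$ is
\[
\mathcal U(z,t)=e^{-\Omega tJ}U^{\sigma_0+\nu t}(z).
\]
Its first component is $\mathcal U_1=U_{\alpha(t)}$, where $\alpha(t)=(\Omega t,\sigma_0+\nu t)$. For $t\le T$, and whatever the value of $\Omega$, the point $\alpha(t)$ lies in the compact connected set $\Sigma=(\mathbb R/2\pi\mathbb Z)\times[\sigma_0,2\sigma_0]$.

\subsection{The linearized system}
Let $H$ be the space of complex functions in $L^2(0,1)$ with mean zero, and let $P$ be the orthogonal projection onto $H$. For $\alpha\in\Sigma$, define bounded operators on $H$ by
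\[
L_\alpha f=P\Big(U_\alpha f-U_\alpha'\int_0^zf\,dz'\Big),\qquad\mathcal A_\alpha=-iL_\alpha-\gamma.
\]
They depend continuously on $\alpha$ in operator norm. The next lemma is a version of the Lyapunov form for a hyperbolic operator (see \cite{DK}), chosen to be compatible with the viscosity.

\begin{lemma}\label{lem-Q}
There are $n_0\in\mathbb N$ and self-adjoint operators $K_\alpha$, smooth in $\alpha\in\Sigma$ and with range in $H^{n_0}:=\operatorname{span}\{\cos j\pi z:1\le j\le n_0\}$, such that $Q_\alpha=K_\alpha-I$ satisfies
\begin{equation}\label{lyap}
Q_\alpha\mathcal A_\alpha+\mathcal A_\alpha^*Q_\alpha\ge\frac\gamma2I.
\end{equation}
The positive spectral subspace $H_+(\alpha)$ of $Q_\alpha$ lies in $H^{n_0}$ and has a constant dimension $d\ge1$. On it, $Q_\alpha\ge c>0$, uniformly in $\alpha$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and omit it from the notation. The operator $L$ is a compact perturbation of the self-adjoint operator $PUP$. Hence $L-\zeta$ is Fredholm of index zero for $\zeta\notin\mathbb R$.

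Put $\Psi=\int_0^zf\,dz'$. The equation $Lf=\zeta f$ says that $(U-\zeta)\Psi'-U'\Psi$ is a constant $p_0$. Equivalently,
\[
\Psi=p_0\,(U-\zeta)\int_0^z(U-\zeta)^{-2}dz'.
\]
As $\Psi(1)=0$, the nonreal spectrum of $L$ is the zero set of $F_\alpha$. By Lemma \ref{lem-zero}, $\mathcal A$ has no spectrum on the imaginary axis. Its Riesz projection $\Pi_+$ for the right half-plane is nonzero and has finite rank.

With $\Pi_-=I-\Pi_+$, the integral
\[
Q^0=2\gamma\int_0^\infty\big(e^{-t\mathcal A^*}\Pi_+^*\Pi_+e^{-t\mathcal A}-e^{t\mathcal A^*}\Pi_-^*\Pi_-e^{t\mathcal A}\big)\,dt
\]
converges in norm, and
\[
Q^0\mathcal A+\mathcal A^*Q^0=2\gamma(\Pi_+^*\Pi_++\Pi_-^*\Pi_-)\ge\gamma I.
\]
Modulo compact operators, $\Pi_+=0$, $\Pi_-=I$, and $e^{t\mathcal A}$ is $e^{-\gamma t}$ times the unitary operator $e^{-itPUP}$. Thus the integrand equals $-e^{-2\gamma t}I$ modulo compact operators, and $Q^0+I$ is compact.

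Let $K$ be the compression of $Q^0+I$ to the span of sufficiently many cosines. Then $K-I$ is close to $Q^0$ in norm, so it satisfies \eqref{lyap} on a neighborhood of $\alpha$. Since \eqref{lyap} is convex in $Q_\alpha$, a finite partition of unity on $\Sigma$ gives $K_\alpha$.

By \eqref{lyap}, $\frac\gamma2\|f\|\le2\|\mathcal A_\alpha\|\|Q_\alpha f\|$. So the spectrum of $Q_\alpha$ stays uniformly away from zero. This gives the lower bound on $H_+(\alpha)$, and shows that its dimension is constant. An eigenvector of $Q_\alpha$ with positive eigenvalue lies in the range of $K_\alpha$. Finally, if $f$ is an eigenvector of $\mathcal A_\alpha$ whose eigenvalue has positive real part, then \eqref{lyap} gives $\la Q_\alpha f,f\ra>0$. Hence $d\ge1$.
\end{proof}

We write $\mathcal A(t)$, $Q(t)$ and $H_+(t)$ for the values at $\alpha(t)$, and $\pi_+$ for the orthogonal projection onto $H_+(T)$. In the rest of this section, constants may depend on $\nu$, $\Omega$ and $T$, but not on $k$.

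Let $V=\mathcal U+v$ with $v=v(x,z,t)$. From now on, $k\in2\pi\mathbb Z$ is the frequency in $x$. For $k>0$, set
\[
(\phi,\psi)=e^{\rho(t)k}\hat v_k,\qquad f=-e^{\rho(t)k}\widehat{B(v,v)}_k.
\]
The constraint $\nabla\cdot\Vb=0$ means that $\phi\in H$. After eliminating the pressure, \eqref{PE} becomes
\begin{equation}\label{lin}
\begin{aligned}
\partial_t\phi&=k\mathcal A(t)\phi+\nu\partial_{zz}\phi+\Omega P\psi+Pf_1,\\
\partial_t\psi&=-k(\gamma+i\,\mathcal U_1)\psi+\nu\partial_{zz}\psi+ik\,\partial_z\mathcal U_2\int_0^z\phi\,dz'-\Omega\phi+f_2,
\end{aligned}
\end{equation}
with Neumann boundary conditions. We impose conditions at both ends of the time interval:
\begin{equation}\label{two}
\phi(0)\in H_+(0),\qquad\psi(0)=0,\qquad\pi_+\phi(T)=g.
\end{equation}

\begin{lemma}\label{lem-lin}
There is $k_0\in2\pi\mathbb N$ such that the following holds for $k\ge k_0$. For every $f\in C([0,T];L^2)$ and $g\in H_+(T)$, problem \eqref{lin}--\eqref{two} has a unique solution in $C([0,T];H^1)$, and
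\begin{equation}\label{gain}
\sup_t\big(\|(\phi,\psi)\|+k^{-1/2}\|\partial_z(\phi,\psi)\|\big)\le C\big(\|g\|+k^{-1}\sup_t\|f\|\big).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $k$, system \eqref{lin} is a bounded perturbation of the heat equation. Its initial value problem with $H^1$ data is uniquely solvable in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$. We first prove \eqref{gain} for such a solution satisfying \eqref{two}.

Set $\ell=k^{-1}\sup_t\|\Omega P\psi+Pf_1\|$ and $q=\la Q\phi,\phi\ra$. Since $K\phi$ is a cosine polynomial of bounded degree,
\[
\operatorname{Re}\la Q\partial_{zz}\phi,\phi\ra=\|\partial_z\phi\|^2+\operatorname{Re}\la\phi,\partial_{zz}K\phi\ra\ge-C\|\phi\|^2.
\]
Also $\|\dot Q\|\le C$. For large $k$, \eqref{lyap} and Young's inequality therefore give
\begin{equation}\label{q}
\dot q\ge\tfrac\gamma4k\|\phi\|^2-Ck\ell^2\ge ckq-Ck\ell^2.
\end{equation}
By \eqref{two}, $q(T)\le C\|g\|^2$. Integrating \eqref{q} backward from $T$ yields $q\le C(\|g\|^2+\ell^2)$ on $[0,T]$.

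The usual energy estimate gives $\frac d{dt}\|\phi\|^2\le Ck\|\phi\|^2+k\ell^2$. Let $\tilde q=\|\phi\|^2-C_0q$, with $C_0$ large. By \eqref{q},
\[
\frac{d\tilde q}{dt}\le-k\|\phi\|^2+Ck\ell^2\le-ck\tilde q+Ck\ell^2.
\]
Moreover $\tilde q(0)\le0$, because $\phi(0)\in H_+(0)$. Integrating forward yields $\tilde q\le C\ell^2$. Since $\|\phi\|^2=\tilde q+C_0q$, we obtain
\[
\sup_t\|\phi\|\le C(\|g\|+\ell).
\]
The second equation of \eqref{lin} gives
\[
\tfrac12\tfrac d{dt}\|\psi\|^2+\gamma k\|\psi\|^2\le(Ck\|\phi\|+\|f_2\|)\|\psi\|,
\]
so $\sup\|\psi\|\le C\sup\|\phi\|+Ck^{-1}\sup\|f\|$. For $k$ large compared with $|\Omega|$, the contribution of $\psi$ to $\ell$ can be absorbed. This proves the $L^2$ part of \eqref{gain}.

Let $\mathcal E$ be the right-hand side of \eqref{gain}. By what we just proved, $(\partial_t+k-\nu\partial_{zz})(\phi,\psi)$ is bounded in $L^2$ by $Ck\mathcal E$. Since $\phi(0)\in H^{n_0}$, Duhamel's formula gives
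\[
\|\partial_z(\phi,\psi)\|\le C\|\phi(0)\|+Ck\mathcal E\int_0^\infty e^{-kt}(\nu t)^{-1/2}dt\le Ck^{1/2}\mathcal E.
\]
This completes the proof of \eqref{gain}.

Finally, take $\psi(0)=0$ and consider the affine map $\phi(0)\mapsto\pi_+\phi(T)$ from $H_+(0)$ to $H_+(T)$. Its linear part is injective by \eqref{gain}. Both spaces have dimension $d$, so the map is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{thm-blow}}
Let $X$ be the Banach space of real fields $v=\sum_{k\in k_0\mathbb Z}\hat v_k(z,t)e^{ikx}$ such that $\hat v_k\in C([0,T];H^1)$, $\partial_x\overline{v}_1=0$, and
\[
\|v\|_X=\sum_k\la k\ra^{3/4}[v]_k<\infty,\qquad[v]_k=\sup_te^{\rho(t)|k|}\big(\|\hat v_k\|+\la k\ra^{-1/2}\|\partial_z\hat v_k\|\big).
\]
Since $\rho\ge0$, \eqref{vert} gives
\[
\sup_te^{\rho|k|}\|\widehat{B(v,v')}_k\|\le\sum_{j+l=k}\big(\la j\ra^{1/2}\la l\ra+\la j\ra\la l\ra^{1/2}\big)[v]_j[v']_l.
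\]
For $k=j+l$ we have $\la l\ra\le C\la k\ra\la j\ra$ and $\la j\ra\le C\la k\ra\la l\ra$. So the factor in parentheses is at most $C\la k\ra^{1/4}\la j\ra^{3/4}\la l\ra^{3/4}$, and
\begin{equation}\label{bil}
\sum_k\la k\ra^{-1/4}\sup_te^{\rho|k|}\|\widehat{B(v,v')}_k\|\le C\|v\|_X\|v'\|_X.
\end{equation}

Fix a unit vector $e_+\in H_+(T)$ and a small $\eta>0$. Let $g_k=\eta2^{-n}e_+$ if $k=2^nk_0$ with $n\ge0$, and $g_k=0$ for all other $k>0$. Then
\begin{equation}\label{g}
\sum_k\la k\ra^{3/4}\|g_k\|\le C\eta,\qquad\sum_kk^2\|g_k\|^2=\infty.
\end{equation}
For $v\in X$, define $\Phi(v)$ mode by mode.
\begin{itemize}
\item For $k>0$, use Lemma \ref{lem-lin} with $g=g_k$ and $f=-e^{\rho k}\widehat{B(v,v)}_k$.
\item For $k<0$, take complex conjugates.
\item For $k=0$, solve $\partial_th+\Omega h^\perp-\nu\partial_{zz}h=-\widehat{B(v,v)}_0$ with $h(0)=0$ and Neumann conditions. Then $\sup\|h\|_{H^1}\le C\sup\|\widehat{B(v,v)}_0\|$.
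\end{itemize}
By \eqref{gain}, \eqref{bil} and \eqref{g},
\[
\|\Phi(v)\|_X\le C(\eta+\|v\|_X^2),\qquad\|\Phi(v)-\Phi(v')\|_X\le C(\|v\|_X+\|v'\|_X)\|v-v'\|_X.
\]
For small $\eta$, the map $\Phi$ has a fixed point with $\|v\|_X\le C\eta$.

The field $V=\mathcal U+v$ solves \eqref{PE}, and it is bounded by \eqref{vert}. For $T'<T$, it satisfies \eqref{class} on $[0,T']$ with any $\tau<\rho(T')$. At $t=0$, the zero mode of $v$ vanishes and the other coefficients lie in $H^{n_0}\times\{0\}$. Hence $\Vb_0=0$. Since $\rho(0)=2\tau_0$, the datum is analytic and $\|v(0)\|_{r,s,\tau_0}\le C_{r,s}\eta\le\delta$ for small $\eta$.

At $t=T$, the $k$th coefficient of $V_1$ has norm at least $\|g_k\|$, by \eqref{two}. Each coefficient is continuous on $[0,T]$. So \eqref{g} and Fatou's lemma give $\|\partial_xV_1(t)\|\to\infty$ as $t\uparrow T$. By uniqueness, $\Ts=T$. \qed

\section{Effect of fast rotation on small data}\label{sec-small}

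In this section, constants may depend on $\tau_0$.

\begin{theorem}\label{thm-small}
For each $\tau_0>0$ there is $c>0$ such that, if
\[
\|e^{\tau_0A}\Vt_0\|\le c\nu\qquad\text{and}\qquad\beta:=\|e^{\tau_0A}\Vb_0\|+\frac{\nu^2}{|\Omega|}\le c\nu,
\]
then $\Ts\ge\dfrac c\beta\log\dfrac\nu\beta$.
\end{theorem}

\begin{remark}
Let $\mathcal T(a,\Omega)$ be the infimum of $\Ts$ over the data with $\Vb_0=0$ and $\|e^{\tau_0A}V_0\|\le a$. Theorems \ref{thm-blow} and \ref{thm-small} give the dichotomy
\[
\mathcal T(a,\Omega)\ge\frac{c|\Omega|}{\nu^2}\log\frac{|\Omega|}\nu\quad\text{if }a\le c\nu\text{ and }|\Omega|\ge\nu/c,
\]
\[
\sup_\Omega\mathcal T(a,\Omega)\le\frac{40\tau_0}a\quad\text{if }a\ge2C_*\tau_0\nu.
\]
\end{remark}

\begin{proof}
By scaling we may take $\nu=1$, and then $|\Omega|\ge1$. Set
\begin{equation}\label{snorm}
|f|_s=\|\la A\ra^se^{\tau\la A\ra}f\|,\qquad|f|_s^+=|f|_s+|\partial_zf|_s,
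\end{equation}
and let $(\cdot,\cdot)_s$ be the inner product of $|\cdot|_s$. For $s>1$, Young's inequality and \eqref{vert} give the product rules
\begin{equation}\label{prod}
|fg|_s\le C|f|_s|g|_s^+,\qquad|w(f)g|_s\le C|f|_{s+1}|g|_s,\qquad\Big|\int_0^1fg\,dz\Big|_s\le C|f|_s|g|_s.
\end{equation}
We work with \eqref{gal}, and define $\tau$ by
\[
\dot\tau=-C_2\mathcal M,\qquad\tau(0)=\tau_0/2,\qquad\mathcal M=|\Vb|_3+|\partial_zV|_5,
\]
with $C_2$ large. By the Poincar\'e inequality, $|V|_3^+\le C\mathcal M$. Initially $|V|_6\le\delta:=Cc$, which is small. Steps 1--3 hold as long as $\tau>0$.

\emph{Step 1: the highest norm.} By Lemma \ref{lem-A2},
\[
|(B(V,V),V)_6|\le C\mathcal M|V|_{13/2}^2+\tfrac12|\partial_zV|_6^2+C|V|_3^2|V|_6^2.
\]
While $|V|_6\le1$, the first and last terms are absorbed by $\dot\tau|V|_{13/2}^2$. So $|V|_6$ is nonincreasing, and $|V|_6\le\delta$.

\emph{Step 2: the baroclinic mode.} The nonlinear terms that act on $\Vt$ are $B(V,\Vt)+\Vt\cdot\nabla\Vb$. By Lemma \ref{lem-A2}, \eqref{prod} and the Poincar\'e inequality,
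\[
|(B(V,\Vt)+\Vt\cdot\nabla\Vb,\Vt)_5|\le C\mathcal M|\Vt|_{11/2}^2+C\delta|\partial_zV|_5^2.
\]
Since $|\partial_zV|_5\ge\pi|\Vt|_5$, we get $\frac d{dt}|\Vt|_5^2+2|\Vt|_5^2+|\partial_zV|_5^2\le0$. Hence
\begin{equation}\label{decay}
e^{2t}|\Vt|_5^2+\int_0^te^{2t'}|\partial_zV|_5^2\,dt'\le\delta^2.
\end{equation}

\emph{Step 3: the barotropic mode.} Put $\mathcal Z=\Vt_1+i\Vt_2$ and $\chi=\int_0^1\mathcal Z^2dz$. The trace part of $\int_0^1\Vt\otimes\Vt\,dz$ contributes only a gradient to the equation for $\Vb$. The entries of its traceless part are $\pm\frac12\operatorname{Re}\chi$ and $\frac12\operatorname{Im}\chi$. Therefore
\[
\partial_t\Vb+S_n\PP(\Vb\cdot\nabla\Vb)=-\mathcal L\chi,
\]
where $\mathcal L\chi$ is obtained by applying $S_n\PP\operatorname{div}$ to this traceless part.

We have $\partial_t\mathcal Z+i\Omega\mathcal Z=\partial_{zz}\mathcal Z-\mathcal N$, where $|\mathcal N|_4\le C|\partial_zV|_5$ by \eqref{prod} and Step 1. Thus
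\[
\partial_t\chi+2i\Omega\chi=\chi_1:=-2\int_0^1\big((\partial_z\mathcal Z)^2+\mathcal Z\mathcal N\big)dz,\qquad|\chi_1|_4\le C|\partial_zV|_5^2.
\]
Set $V^\flat=\mathcal L(\chi/2i\Omega)$ and $V^\sharp=\Vb-V^\flat$. Then $|V^\flat|_4\le C|\Omega|^{-1}|\Vt|_5^2$ and $|V^\sharp|_3\le C\mathcal M$. Moreover,
\[
\partial_tV^\sharp+S_n\PP(V^\sharp\cdot\nabla V^\sharp)=-S_n\PP(V^\flat\cdot\nabla\Vb+V^\sharp\cdot\nabla V^\flat)-\mathcal L(\chi_1/2i\Omega).
\]
The right-hand side is bounded in $|\cdot|_3$ by $C|\Omega|^{-1}|\partial_zV|_5^2$. By Lemma \ref{lem-A2}, the quadratic term on the left is absorbed by $\dot\tau|V^\sharp|_{7/2}^2$. With \eqref{decay}, it follows that $|\Vb|_3\le C\beta$.

\emph{Step 4: conclusion.} Steps 2 and 3 give $\tau(t)\ge\tau_0/2-C\delta-C\beta t$. Thus $\tau\ge\tau_0/4$ up to a time $T_1=c_1/\beta$, with $c_1$ depending only on $\tau_0$. So $\Ts>T_1$. For small $c$, we also have
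\[
\|e^{\tau_0A/4}V(T_1)\|\le M:=C\beta,\qquad\|\Vt(T_1)\|\le e^{-T_1}\le e^{-T_1/2}M.
\]
Apply Corollary \ref{cor-long} at time $T_1$ with $\eps=e^{-T_1/2}$. It gives $\Ts\ge(C\beta)^{-1}\log(T_1/2)$, which proves the theorem after decreasing $c$.
\end{proof}

\appendix
\section{Estimates of nonlinear terms}

All sums below run over the frequencies with $k=j+l$.

\begin{lemma}\label{lem-A1}
Let $0<\tau\le1$, and let $Y,Z,G$ be as in \eqref{YZG}. Let $W(\bx)$ be real and divergence free, with frequencies $|j|\le1/\tau$. Then, for real $u$,
\begin{align}
|\la\MM(W\cdot\nabla u+u\cdot\nabla W),\MM u\ra|&\le C\Big(\|\nabla W\|_{L^\infty}+\tau\sum_j|j|^2|\hat W_j|\Big)G^2,\label{A1}\\
|\la\MM B(u,u),\MM u\ra|&\le C\tau^{-2}(Y+Z)G^2.\label{A2}
\end{align}
\end{lemma}

\begin{proof}
Put $h=\la\tau A\ra^{1/2}\MM u$, so that $G=\|h\|$. Write $\xi=\tau l$ and $\eta=\tau j$. Since $\la W\cdot\nabla\MM u,\MM u\ra=0$, we have
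\[
\la\MM(W\cdot\nabla u),\MM u\ra=\frac i\tau\sum\hat W_j\cdot\mathsf b(\xi,\eta)\,\la\hat h_l,\hat h_k\ra,
\]
where
\[
\mathsf b(\xi,\eta)=\frac{m(\xi+\eta)-m(\xi)}{m(\xi)}\,\frac{\xi}{\la\xi\ra^{1/2}\la\xi+\eta\ra^{1/2}}.
\]
Here $|\eta|\le1$, so $m(\xi+\eta)\le Cm(\xi)$. Also $|\nabla m|+|\nabla^2m|\le Cm$. Taylor's formula gives, uniformly in $\xi$,
\[
\mathsf b(\xi,\eta)=\frac{\eta\cdot\nabla m(\xi)}{m(\xi)}\,\frac\xi{\la\xi\ra}+O(|\eta|^2).
\]
The main term contributes $\sum_{p,q}\la\partial_pW_q\,T_{pq}h,h\ra$, where the $T_{pq}$ are multipliers with uniformly bounded symbols. This is at most $C\|\nabla W\|_{L^\infty}G^2$. By Young's inequality, the remainder contributes at most $C\tau\sum|j|^2|\hat W_j|G^2$.

Similarly, $m(\xi+\eta)/m(\xi)=1+O(|\eta|)$ gives
\[
\|\MM(u\cdot\nabla W)-(\MM u)\cdot\nabla W\|\le C\tau\sum|j|^2|\hat W_j|\,Y.
\]
As $Y\le G$, this proves \eqref{A1}.

For \eqref{A2}, let $l$ be the frequency of the factor that carries the horizontal derivative. By \eqref{vert}, both parts of $B(u,u)$ contribute at most
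\[
C\sum m(\tau k)^2|l|\,\|\hat u_l\|\,\|\hat u_j\|_{H^1_z}\|\hat u_k\|.
\]
With $\mu=\min(\la\xi\ra,\la\eta\ra)$, we have
\[
m(\xi+\eta)\le C\mu^{-2}m(\xi)m(\eta),\qquad\la\xi\ra\le C\mu\la\xi+\eta\ra.
\]
The sum is therefore bounded by
\[
\frac C\tau\sum\big(\la\tau j\ra^{-3/2}+\la\tau l\ra^{-3/2}\big)\,m(\tau j)\|\hat u_j\|_{H^1_z}\|\hat h_l\|\|\hat h_k\|.
\]
Young's inequality and $\sum_j\la\tau j\ra^{-3}\le C\tau^{-2}$ give \eqref{A2}.
\end{proof}

\begin{lemma}\label{lem-A2}
With the notation \eqref{snorm}, for $s\ge3$ and $\tau\ge0$,
\begin{align*}
|(B(f,g),h)_s|\le C_s\Big(&|f|_3^+|g|_{s+\frac12}|h|_{s+\frac12}+|f|_3|\partial_zg|_s|h|_s\\
&+|g|_3^+\min\big\{|f|_{s+\frac12}|h|_{s+\frac12},\ |f|_{s+1}|h|_s\big\}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Let $j$ and $l$ be the frequencies of $f$ and $g$, and put $\omega_k=\la k\ra^se^{\tau\la k\ra}$. For any $f$, the Cauchy--Schwarz inequality gives $\sum_j\la j\ra e^{\tau\la j\ra}\|\hat f_j\|\le C|f|_3$.

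Suppose $|j|\le|l|$. Then $\omega_k\le Ce^{\tau\la j\ra}\omega_l$. By \eqref{vert}, the $L^2_z$ norm of the interaction is at most
\[
C\|\hat f_j\|_{H^1_z}|l|\|\hat g_l\|+|j|\|\hat f_j\|\|\partial_z\hat g_l\|.
\]
Using $|l|\le C(\la l\ra\la k\ra\la j\ra)^{1/2}$ in the first part, Young's inequality gives the first two terms of the claim.

Suppose $|j|>|l|$. Then $\omega_k\le Ce^{\tau\la l\ra}\omega_j$, and the interaction is at most $C|j|\|\hat f_j\|\|\hat g_l\|_{H^1_z}$. We either use $|j|\le C(\la j\ra\la k\ra\la l\ra)^{1/2}$ or keep $|j|$ on $f$. These choices give the two entries of the minimum.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AO} D. Albritton, W. J. Ogden, \emph{Remarks on the complex Euler equations}, arXiv:2310.03120.
\bibitem{BMN} A. Babin, A. Mahalov, B. Nicolaenko, \emph{Regularity and integrability of 3D Euler and Navier--Stokes equations for rotating fluids}, Asymptot. Anal. 15 (1997), 103--150.
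\bibitem{CO} R. Caflisch, O. Orellana, \emph{Singular solutions and ill-posedness for the evolution of vortex sheets}, SIAM J. Math. Anal. 20 (1989), 293--307.
\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi, E. S. Titi, \emph{Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics}, Comm. Math. Phys. 337 (2015), 473--482.
\bibitem{CT} C. Cao, E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007), 245--267.
\bibitem{CZ} X. Chen, Z. Zhang, \emph{Double exponential growth for the Euler equation on the whole plane}, arXiv:2611.11705.
\bibitem{CIL} C. Collot, S. Ibrahim, Q. Lin, \emph{Stable singularity formation for the inviscid primitive equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 41 (2024), 317--356.
\bibitem{CIQ} C. Collot, S. Ibrahim, L. Qian, \emph{Near-blowup asymptotic analysis and analytical extension for the inviscid primitive equations}, arXiv:2610.28403.
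\bibitem{DK} Ju. L. Daleckii, M. G. Krein, \emph{Stability of Solutions of Differential Equations in Banach Space}, Amer. Math. Soc., 1974.
\bibitem{DGH} R. A. Dory, G. E. Guest, E. G. Harris, \emph{Unstable electrostatic plasma waves propagating perpendicular to a magnetic field}, Phys. Rev. Lett. 14 (1965), 131--133.
\bibitem{DR} J. Duchon, R. Robert, \emph{Global vortex sheet solutions of Euler equations in the plane}, J. Differential Equations 73 (1988), 215--224.
\bibitem{GMV} D. G\'erard-Varet, N. Masmoudi, V. Vicol, \emph{Well-posedness of the hydrostatic Navier--Stokes equations}, Anal. PDE 13 (2020), 1417--1455.
\bibitem{GILT} T.-E. Ghoul, S. Ibrahim, Q. Lin, E. S. Titi, \emph{On the effect of rotation on the life-span of analytic solutions to the 3D inviscid primitive equations}, arXiv:2010.01740.
\bibitem{HN} D. Han-Kwan, T. T. Nguyen, \emph{Ill-posedness of the hydrostatic Euler and singular Vlasov equations}, Arch. Ration. Mech. Anal. 221 (2016), 1317--1344.
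\bibitem{ILT} S. Ibrahim, Q. Lin, E. S. Titi, \emph{Finite-time blowup and ill-posedness in Sobolev spaces of the inviscid primitive equations with rotation}, J. Differential Equations 286 (2021), 557--577.
\bibitem{KS} A. Kiselev, V. \v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. 180 (2014), 1205--1220.
\bibitem{KV} I. Kukavica, V. Vicol, \emph{On the radius of analyticity of solutions to the three-dimensional Euler equations}, Proc. Amer. Math. Soc. 137 (2009), 669--677.
\bibitem{LO} C. D. Levermore, M. Oliver, \emph{Analyticity of solutions for a generalized Euler equation}, J. Differential Equations 133 (1997), 321--339.
\bibitem{LLT} Q. Lin, X. Liu, E. S. Titi, \emph{On the effect of fast rotation and vertical viscosity on the lifespan of the 3D primitive equations}, arXiv:2203.04922.
\bibitem{MB} A. Majda, A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge Univ. Press, 2002.
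\bibitem{PZZ} M. Paicu, P. Zhang, Z. Zhang, \emph{On the hydrostatic approximation of the Navier--Stokes equations in a thin strip}, Adv. Math. 372 (2020), 107293.
\bibitem{R} M. Renardy, \emph{Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. 194 (2009), 877--886.
\bibitem{W} T. K. Wong, \emph{Blowup of solutions of the hydrostatic Euler equations}, Proc. Amer. Math. Soc. 143 (2015), 1119--1125.
\end{thebibliography}

\end{document}
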